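\documentclass{amsart}
\usepackage[top=1.5in,bottom=1.5in,left=1.5in,right=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Binary codes with two distances]{On the size of binary codes with two distances:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barg, Glazyrin, Kao, Lai, Tseng, and Yu showed that for $n\ge 6$ a largest binary code of length $n$ with two distances has $1+\binom n2$ words. Their proof rests on a series of bounds for equiangular lines and spherical codes. We give a short, self-contained proof that uses only dimension counting, the Cauchy--Schwarz inequality, and the rational root theorem.
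\end{abstract}

\maketitle

\section{Introduction}

A finite subset of a metric space $M$ is an \emph{$s$-distance set} if exactly $s$ numbers occur as distances between its distinct points. We write $A(M,s)$ for the largest size of such a set. This quantity was studied for Euclidean space in \cite{ES66} and for the sphere in \cite{DGS77}. On the sphere, the case $s=2$ is closely tied to the problem of equiangular lines \cite{LS73,Yu17,GY18}.

This note concerns the binary Hamming space $\cH_2^n$, whose $s$-distance sets are called \emph{$s$-codes}. Delsarte's harmonic bound \cite{Del73} gives $A(\cH_2^n,2)\le 1+n+\binom n2$. Using a refinement due to Nozaki and Shinohara \cite{NS10}, Barg and Musin \cite{BM11} removed the term $n$ when the two distances add up to at most $n$, and they found $A(\cH_2^n,2)$ for a range of small lengths. The full answer was obtained by Barg, Glazyrin, Kao, Lai, Tseng, and Yu.

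\begin{theorem}\cite{BGK+24}\label{thm:main}
If $n\ge 6$, then $A(\cH_2^n,2)=1+\binom n2$.
\end{theorem}

The proof in \cite{BGK+24} turns a code into a set of equiangular lines in $\reals^{n+1}$. It then quotes five bounds for such sets, among them the semidefinite programming bound of \cite{Yu17} and a bound from \cite{GY18}, and applies them on separate ranges of the parameters. The cases left over are treated with Rankin's bound and a further theorem of \cite{GY18}. Several of these inputs follow from a theorem of Balla \cite{Bal21}, which is itself a substantial result.

Among later works, \cite{DGL+25} and \cite{ZG26} treat any number of distances, provided that the distances are fixed and $n$ is large. Djaljapayan, Huang, and Yu \cite{DHY26} determine $A(\cH_2^n,3)$ for $n\ge24$. We are not aware of a second proof of Theorem~\ref{thm:main} for all lengths and all pairs of distances.

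The proof below quotes none of these results. We show that if a code with distances $a<b$ is too large, then a certain matrix attached to it has the eigenvalue $2ab$. The eigenvector satisfies one inequality, and two substitutions in this inequality, together with a trace estimate, force $a+b=n+1=(b-a)^2+2$. Divisibility then gives $n\le5$.

\begin{remark}
Several ingredients are borrowed. The passage to equiangular lines is the one used in \cite{Yu17,GY18,BGK+24}. The matrices $xx^\top$ come from Gerzon's bound, the trace estimate is the relative bound, and the divisibility argument is Neumann's; see \cite{LS73} for all three. Lemma~\ref{lem:ineq} is an instance of Balla's projection method \cite[Sec.~2]{Bal21}, sharpened for binary vectors by discarding the diagonal entries. Lemma~\ref{lem:eigen} singles out one coordinate of the cube, as does the inertia argument of \cite[Sec.~4]{DHY26}; written out for two distances, that argument leaves open the case $a+b=n+1$. Our contribution is to combine these two lemmas, which makes the quoted bounds unnecessary.
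\end{remark}

\section{A construction and the harmonic bound}

Both propositions of this section are known. We include their proofs.

\begin{proposition}\cite[Eq.~(3.1)]{MN11}\label{prop:low}
If $n\ge4$, then $A(\cH_2^n,2)\ge 1+\binom n2$.
\end{proposition}

\begin{proof}
The words of weight $0$ or $2$ form a code with distances $2$ and $4$.
\end{proof}

From now on we write words as vectors in $\{\pm1\}^n$, so that $\ip xy=n-2d_H(x,y)$. Let $C$ be a code of size $N$ with distances $a<b$, and put
\[
m=a+b,\qquad \delta=b-a,\qquad t=m-n,\qquad \mu=2ab .
\]
Sums over $x$ or $y$ always run over $C$. For $x,y\in C$, the number $\ip xy+t=m-2d_H(x,y)$ equals $m$ if $x=y$ and $\pm\delta$ otherwise. Since $m^2-\delta^2=2\mu$, every $c\in\reals^C$ satisfies
\begin{equation}\label{eq:basic}
\sum_x c_x\big(\ip xy+t\big)^2=2\mu c_y+\delta^2\sum_x c_x\qquad (y\in C).
\end{equation}

\begin{proposition}\cite[Theorem 11]{BM11}\label{prop:harm}
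If $N>1+\binom n2$, then $t\ge1$.
\end{proposition}

\begin{proof}
The $1+\binom n2$ equations $\sum_x c_x=0$ and $\sum_x c_xx_ix_j=0$, $i<j$, have a solution $c\ne0$. The latter equations hold for $i=j$ too, so $\sum_x c_x\ip xy^2=0$ for all $y$. With $w=\sum_x c_xx$, identity \eqref{eq:basic} becomes $t\ip wy=\mu c_y$. Multiplying by $c_y$ and summing over $y$, we get $t\|w\|^2=\mu\|c\|^2>0$.
\end{proof}

\section{Large 2-codes in the Hamming space: A proof of Theorem \ref{thm:main}}

Throughout this section we assume that $N>1+\binom n2$, and our aim is to show that $n\le5$. Section~\ref{sec:ineq} reduces the problem to one family of parameters, and Section~\ref{sec:exc} excludes that family.

By Proposition~\ref{prop:harm} we may append the coordinate $x_0=\sqrt t$ to every codeword. We keep the name $C$ for the resulting subset of $\reals^{n+1}$ and denote the standard basis by $e_0,\dots,e_n$. Now $\|x\|^2=m$ and $\ip xy=\pm\delta$ for distinct $x,y\in C$, and \eqref{eq:basic} reads
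\begin{equation}\label{eq:lift}
\sum_x c_x\ip xy^2=2\mu c_y+\delta^2\sum_x c_x\qquad (y\in C).
\end{equation}
Each square $x_i^2$ is constant on $C$. Hence, \emph{if $\sum_x c_x=0$, then the matrix $B(c)=\sum_x c_xxx^\top$ has zero diagonal}, and by \eqref{eq:lift}
\begin{equation}\label{eq:B}
y^\top B(c)\,y=2\mu c_y\qquad (y\in C).
\end{equation}
Finally, set $T=\sum_x xx^\top$ and $\theta=\mu/N$.

\subsection{Bounds from an eigenvector}\label{sec:ineq}

\begin{lemma}\label{lem:eigen}
There is a unit vector $v\in\reals^{n+1}$ with $Tv=\mu v$.
\end{lemma}

\begin{proof}
The $1+\binom n2$ equations $\sum_x c_x=0$ and $B(c)_{ij}=0$, $0\le i<j\le n-1$, have a solution $c\neq0$. Then $B(c)$ vanishes outside its last row and column, so
\[
B(c)=ve_n^\top+e_nv^\top,\qquad\text{where } v=B(c)e_n=\sum_x c_xx_nx .
\]
By \eqref{eq:B}, $\mu c_x=x_n\ip vx$ for all $x\in C$. Thus $v\ne0$, and $\mu v=\sum_x x_n^2\ip vx\,x=Tv$. It remains to rescale $v$.
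\end{proof}

We fix this vector $v$ and note that $\sum_x\ip vx^2=v^\top Tv=\mu$.

\begin{lemma}\label{lem:ineq}
For every $u\in\reals^{n+1}$,
\begin{equation}\label{eq:key}
\frac1\mu\sum_x\ip ux^2\ip vx^2\le \|u\|^2+(1+\theta)\ip uv^2-2\sum_{i=0}^n u_i^2v_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
The numbers $\ip ux\ip vx$, $x\in C$, have mean $u^\top Tv/N=\theta\ip uv$. Put $c_x=\ip ux\ip vx-\theta\ip uv$ and $B=B(c)$. Then $\sum_x c_x=0$ and
\begin{equation}\label{eq:var}
\|c\|^2=\sum_x\ip ux^2\ip vx^2-\mu\theta\ip uv^2 .
\end{equation}
Since $B$ has zero diagonal, we have
\[
\|c\|^2=\sum_x c_x\ip ux\ip vx=u^\top Bv=\sum_{i<j}B_{ij}(u_iv_j+u_jv_i),
\]
and, by \eqref{eq:B}, $\sum_{i<j}B_{ij}^2=\frac12\sum_y c_y\,y^\top By=\mu\|c\|^2$. The Cauchy--Schwarz inequality therefore gives
\[
\frac{\|c\|^2}{\mu}\le\sum_{i<j}(u_iv_j+u_jv_i)^2=\|u\|^2+\ip uv^2-2\sum_i u_i^2v_i^2 .
\]
Substituting \eqref{eq:var}, we obtain \eqref{eq:key}.
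\end{proof}

\begin{theorem}\label{thm:reduce}
If $n\ge6$, then $m=n+1=\delta^2+2$.
\end{theorem}

\begin{proof}
For $n\ge6$ we have $N>1+\binom n2\ge (n+2)^2/4$. Also $\mu\le m^2/2=(n+t)^2/2$, and $t\le n$ because $a,b\le n$.

First take $u=e_0$ in \eqref{eq:key}. This gives
\[
t\le 1+(\theta-1)v_0^2\le\max(1,\theta).
\]
If $t\ge2$, then $\theta\ge t$. As $(n+t)^2/t$ decreases for $0<t\le n$, we get
\[
N=\frac\mu\theta\le\frac{(n+t)^2}{2t}\le\frac{(n+2)^2}4,
\]
a contradiction. So $t=1$. Consequently $m=n+1$, all coordinates of all codewords are $\pm1$, and $\theta\le (n+1)^2/(2N)<2$.

Next take $u=y\in C$. By \eqref{eq:lift} with $c_x=\ip vx^2$, the left side of \eqref{eq:key} equals $2\ip vy^2+\delta^2$. The right side equals $m+(1+\theta)\ip vy^2-2$. Since $\ip vy^2$ has mean $\theta$ over $C$, averaging over $y$ gives
\[
\delta^2\le m-2+\theta(\theta-1)<m .
\]

On the other hand, the $m$ diagonal entries of $T$ are equal to $N$, so
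\[
mN^2\le\sum_{i,j}T_{ij}^2=\sum_{x,y}\ip xy^2=2\mu N+\delta^2N^2,
\]
that is, $m-\delta^2\le2\theta<4$. The integer $m-\delta^2=a+b-(b-a)^2$ is even and lies strictly between $0$ and $4$, so it equals $2$.
\end{proof}

\subsection{The exceptional case}\label{sec:exc}

\begin{lemma}\label{lem:exc}
If $m=n+1=\delta^2+2$, then $n\le5$.
\end{lemma}

\begin{proof}
The Gram matrix of $C$ is $mI+\delta S$ with $S$ an integer matrix. It is singular because $N>1+\binom n2\ge n+1$. Thus $-m/\delta$ is a rational root of the characteristic polynomial of $S$, and hence an integer. So $\delta$ divides $m-\delta^2=2$, and $n=\delta^2+1\le5$.
\end{proof}

By Theorem~\ref{thm:reduce} and Lemma~\ref{lem:exc}, no $2$-code of length $n\ge6$ has more than $1+\binom n2$ words. Proposition~\ref{prop:low} supplies a code of that size, and Theorem~\ref{thm:main} is proved.

\begin{remark}
The hypothesis $n\ge6$ was used twice, and each use corresponds to an actual code. The even-weight codes of lengths $4$ and $5$ have distances $2$ and $4$, and their sizes $8$ and $16$ exceed $1+\binom n2$. The first has $t=\theta=2$, the case excluded at the start of the proof of Theorem~\ref{thm:reduce}. The second has $m=n+1=6$ and $\delta=2$, the case allowed by Lemma~\ref{lem:exc}.
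\end{remark}

\end{document}
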